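\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}

\title[Discrete $\beta$-ensembles at high temperature]{Large deviations and phase transitions for discrete $\beta$-ensembles at high temperature}
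\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the global asymptotics of the discrete $\beta$-ensembles of Borodin--Gorin--Guionnet with a general potential, when $\theta=\beta/2$ is of order $1/N$. Limit theorems in this regime were known only for integrable weights. We prove a large deviation principle at speed $N$ with an explicit rate function. Every equilibrium measure is uniform on intervals separated by gaps of length exactly one, and the positions of the gaps solve a system of Bethe equations. We give a criterion for uniqueness, prove that the gaps have Gaussian fluctuations around a unique nondegenerate equilibrium, and find the law of the largest particle.

Unlike at fixed temperature, and unlike for continuous ensembles at high temperature, the equilibrium measure need not be unique. For a suitably centered quadratic potential, the Law of Large Numbers holds when the potential is weak and fails when it is strong.
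\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

A $\beta$-ensemble is a system of $N$ particles on the line with logarithmic repulsion in an external potential. Its global behavior is governed by a variational problem. At fixed $\beta$ one minimizes an energy, and in the high temperature regime, where $\beta N$ converges, one minimizes the sum of an energy and an entropy. Both functionals are strictly convex, so the Law of Large Numbers (LLN) holds for every confining potential. At high temperature, see \cite{GZ,NT} for the large deviation principle (LDP) and \cite{HL,DGM} for the Central Limit Theorem.

\smallskip

Borodin, Gorin and Guionnet \cite{BGG} introduced discrete $\beta$-ensembles, which depend on $\theta=\beta/2$ and arise from random tilings and Jack polynomials. For fixed $\theta$ and general potentials, there is again a unique equilibrium measure, and both the fluctuations and the large deviations are understood \cite{BGG,DD,DZh,BoGG}.

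\smallskip

Much less is known about discrete ensembles at high temperature. Cuenca and Do\l\k{e}ga \cite{CD1} characterized the LLN in terms of Jack generating functions, and verified their criterion for Jack measures, whose generating functions factorize. In \cite{CD2} they studied the limits of three such families, and found that they \emph{crystallize}: they are uniform on intervals separated by unit gaps, which sit at the zeros of hypergeometric functions. Related models of Jack-deformed partitions were treated in \cite{DS,CDM}. For a general potential no formula for the Jack generating function is available, and to our knowledge the basic questions have remained open. Does the empirical measure converge? What is the variational problem? Is crystallization tied to integrability?

\smallskip

In this paper we answer these questions. The LDP and crystallization hold for all continuous potentials with mild growth conditions. The LLN, however, can fail, already for the quadratic potential.

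\smallskip

Our approach takes the positions of the gaps as coordinates. In gauge theory, the same coordinates appear in saddle point computations of the Nekrasov--Shatashvili limit \cite{NS}, where Poghossian \cite{Pog} derived Bethe and Baxter equations for the dominant Young diagrams with rational weights; see also \cite{FMPP}. The use of convexity for Bethe equations goes back to Yang and Yang \cite{YY}. For the fluctuations we follow the scheme of Bolthausen's Laplace approximation \cite{Bol}, with the estimates proved here.

\subsection{Large deviations and the crystallization phenomenon}

Let $S$ be one of the sets $\{0,\dots,M\}$ (with $M\ge1$), $\Z_{\ge0}$ or $\Z$, and let $S':=\{k\in S: k-1\in S\}$. For a tuple $\la=(\la_1\ge\dots\ge\la_N)$ of elements of $S$, set $\ell_i:=\la_i-(i-1)\theta$. The \emph{discrete $\beta$-ensemble} with potential $V_N$ is the probability measure $\PP_N(\la)=W_N(\la)/Z_N$, where
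\begin{equation}\label{eq:model}
W_N(\la):=\prod_{i<j}\frac{\Gamma(\ell_i-\ell_j+1)\,\Gamma(\ell_i-\ell_j+\theta)}{\Gamma(\ell_i-\ell_j)\,\Gamma(\ell_i-\ell_j+1-\theta)}\ \prod_{i=1}^N e^{-V_N(\ell_i)}.
\end{equation}
We study $\mu_N:=\frac1N\sum_i\delta_{\ell_i}$ in the regime $N\to\infty$, $N\theta\to\gamma\in(0,\infty)$, $V_N\to V$.

Let $\M(S)$ be the space of probability vectors on $S$, extended by zero to $\Z$, with the $\ell^1$ topology. For $p\in\M(S)$ and $k\in\Z$, define
\begin{equation}\label{eq:crystal}
F_k:=\sum_{j\ge k}p_j,\qquad x_k:=k-\gamma F_k,\qquad J_k:=[x_k,\,x_{k+1}-1].
\end{equation}
The interval $J_k$ has length $\gamma p_k$, and it is separated from $J_{k-1}$ by the gap $(x_k-1,x_k)$. The \emph{crystallized measure} $\mu_p$ is the probability measure with density $\frac1\gamma\sum_k\one_{J_k}$.

\begin{theorem}[Theorems \ref{thm:ldp} and \ref{thm:bethe} in the text]
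Under Assumption \ref{A} below, $\mu_N$ satisfies an LDP at speed $N$, with an explicit good rate function that is finite only on crystallized measures. If the rate function vanishes at $\mu_p$, then $p_k>0$ for all $k\in S$, and
\begin{equation}\label{eq:bethe}
\lim_{L\to\infty}\prod_{|j|\le L,\ j\ne k}\frac{x_k-x_j-1}{x_k-x_j+1}=e^{V(x_k)-V(x_k-1)},\qquad\text{for all }k\in S'.
\end{equation}
\end{theorem}

For $S\ne\Z$, Theorem \ref{thm:unique} shows that the Bethe equations \eqref{eq:bethe} have a unique solution when an explicit function of one variable is increasing. Around a unique nondegenerate equilibrium, Theorem \ref{thm:clt} shows that the gaps have Gaussian fluctuations of order $\sqrt\theta$. Their covariance is the inverse of the Gaudin matrix, i.e.\ of the Jacobian of the logarithmic form of \eqref{eq:bethe}.

\subsection{Failure of the LLN}

A gap is a region with no particles, so it feels the potential with the opposite sign. Convexity of $V$ therefore works against uniqueness.

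\begin{theorem}[Theorem \ref{thm:gauss} in the text]
Let $S=\Z$, $\theta=\gamma/N$ and $V_N(x)=K\big(x-\frac{1-\gamma+\theta}2\big)^2$. For small $K>0$, the LLN holds and the fluctuations are Gaussian. For large $K$, the measures $\mu_N$ do not converge in probability to a deterministic limit along any subsequence.
\end{theorem}

As a second application, we solve \eqref{eq:bethe} for the pure alpha Jack measures with unequal parameters (Theorem \ref{thm:alpha}). This case was treated in \cite{CD2} only under an unproved hypothesis on the zeros of a hypergeometric function.

\section{Potentials and the free energy}

Throughout, $N$ is large, and $C$ denotes constants that do not depend on $N$ or $\la$.

\subsection{Assumptions on the potential}

\begin{assumption}\label{A}
We have $N\theta\to\gamma\in(0,\infty)$. The functions $V_N,V\colon\R\to\R$ are continuous and $V_N\to V$ locally uniformly. For some $\epsilon>0$,
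\[
V_N(x)\ge(1+2\gamma+3\epsilon)\ln(2+|x|)-C,\qquad V(y)\le C\big(1+|V(x)|\big)\ \text{ whenever }|x-y|\le1.
\]
\end{assumption}

We call $V$ \emph{regular} if it is $C^1$, if $V(x)\ge\epsilon|x|-C$ for some $\epsilon>0$, and if $D_V(x):=V'(x)-V'(x-1)$ is bounded and uniformly continuous. In that case $|V'(x)|\le C(1+|x|)$. The next assumption is needed only for the fluctuations.

\begin{assumption}\label{B}
Assumption \ref{A} holds, $\theta=\gamma/N$, the function $V$ is regular, and $V_N-V$ is Lipschitz with constant $O(1/N)$.
\end{assumption}

Only the values of the potentials on a neighborhood of $[\inf S-\gamma,\sup S]$ matter, so we may modify them elsewhere in order to meet these conditions.

\subsection{Quantile functions}

For $p\in\M(S)$ and $u\in(0,1)$, set
\[
q(u):=k\ \text{ if }F_{k+1}<u\le F_k,\qquad X(u):=q(u)-\gamma u.
\]
We call $q(u)$ the \emph{level} of $u$. The function $X$ is the decreasing quantile function of $\mu_p$, and it maps the points of level $k$ into $J_k$. If $p^{(n)}\to p$, then for almost every $u$ we have $q^{(n)}(u)=q(u)$ for large $n$. Hence the map $p\mapsto\mu_p$ is continuous and injective.

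For a configuration $\la$, let $m_k:=\#\{i:\la_i=k\}$ and $p^\la_k:=m_k/N$. For $p=p^\la$ we have
\begin{equation}\label{eq:coupling}
q(u)=\la_{\lceil Nu\rceil},\qquad \big|\ell_{\lceil Nu\rceil}-X(u)\big|\le\theta+|N\theta-\gamma|.
\end{equation}

\subsection{The free energy}

Let $\psi:=\Gamma'/\Gamma$.

\begin{definition}
If $\sum_kp_k|V(k)|<\infty$, set
\begin{equation}\label{eq:energy}
\mathcal E(p):=\gamma\iint_{0<u<v<1}\left[2\psi\big(1+X(u)-X(v)\big)-\frac{\one_{q(u)\ne q(v)}}{X(u)-X(v)}\right]du\,dv,
\end{equation}
\[
\Phi(p):=\mathcal E(p)-\int V\,d\mu_p,\qquad I(p):=\sum_kp_k\ln p_k-\Phi(p).
\]
Otherwise set $I(p):=+\infty$. We call $I$ the \textbf{free energy}. If $p$ minimizes $I$, we call $\mu_p$ an \textbf{equilibrium measure}.
\end{definition}

Points of different levels satisfy $X(u)-X(v)\ge1$, so the integrand in \eqref{eq:energy} has no singularity. By Assumption \ref{A}, the quantities $1+|V(X(u))|$ and $1+|V(q(u))|$ are comparable, and they dominate $\ln(2+|q(u)|)$. Thus all the terms above are finite when $\sum_kp_k|V(k)|<\infty$.

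\section{Large deviations at high temperature}

\begin{theorem}\label{thm:ldp}
Under Assumption \ref{A}, the function $I$ is bounded below and has compact sublevel sets, and $\frac1N\ln(N!\,Z_N)\to-\min I$. The vector $p^\la$ satisfies the LDP on $\M(S)$ at speed $N$ with rate function $I-\min I$. The measure $\mu_N$ satisfies the LDP in the weak topology at speed $N$, with the good rate function equal to $I(p)-\min I$ at $\mu_p$, and to $+\infty$ at measures that are not crystallized.
\end{theorem}

\subsection{Preliminary lemmas}

The entropy comes from the repulsion between particles of the same level, by the following exact identity.

\begin{lemma}\label{lem:factor}
We have $W_N(\la)=e^{N\Phi_N(\la)}/\prod_km_k!$, where
\begin{gather*}
N\Phi_N(\la):=\sum_{i<j}\kappa_{ij}-\sum_iV_N(\ell_i),\\
\kappa_{ij}:=\int_{-\theta}^{\theta}\psi(1+\ell_i-\ell_j+t)\,dt-\one_{\la_i\ne\la_j}\ln\Big(1+\frac{\theta}{\ell_i-\ell_j}\Big).
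\end{gather*}
Moreover, $-C\theta\le\kappa_{ij}\le2\theta\ln(2+|\ell_i|)+2\theta\ln(2+|\ell_j|)$.
\end{lemma}
\begin{proof}
The factor of a pair at distance $d$ in \eqref{eq:model} equals $\frac{d}{d+\theta}\cdot\frac{\Gamma(1+d+\theta)}{\Gamma(1+d-\theta)}$. If $\la_i=\la_j$, then $\frac d{d+\theta}=\frac{j-i}{j-i+1}$. The product of these fractions over all pairs in a block of $m$ consecutive indices is $1/m!$. The bounds follow from $\psi(1)\le\psi(y)\le\ln y$ for $y\ge1$, and from $d\ge1$ when $\la_i\ne\la_j$.
\end{proof}

Let $r\in\M(S)$ be proportional to $(2+|k|)^{-1-\epsilon}$, and define
\[
G_N(\la):=\Phi_N(\la)-\sum_kp^\la_k\ln r_k,\qquad G(p):=\Phi(p)-\sum_kp_k\ln r_k,
\]
with $G(p):=-\infty$ if $\sum_kp_k|V(k)|=\infty$. Then $I=H(\cdot\,|\,r)-G$, where $H$ is the relative entropy.

\begin{lemma}\label{lem:usc}
The functions $G_N$ and $G$ are bounded above uniformly, and $G$ is upper semicontinuous. If $p^{\la^{(N)}}\to p$ along a subsequence, then $\limsup G_N(\la^{(N)})\le G(p)$ along it.
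\end{lemma}
\begin{proof}
Put $i=\lceil Nu\rceil$, $j=\lceil Nv\rceil$ and $a_i:=V_N(\ell_i)+\ln r_{\la_i}$. Then $G_N(\la)$ is the integral over $\{u<v\}$ of
\[
f_N(u,v):=N\kappa_{ij}\one_{i<j}-a_i-a_j.
\]
Since $a_i\ge(2\gamma+2\epsilon)\ln(2+|\ell_i|)-C$, Lemma \ref{lem:factor} gives $f_N\le C$. If $p^{\la^{(N)}}\to p$, then by \eqref{eq:coupling} the functions $f_N$ converge almost everywhere to
\[
f_p(u,v):=\gamma[\cdots]-V(X(u))-\ln r_{q(u)}-V(X(v))-\ln r_{q(v)},
\]
where $[\cdots]$ is the bracket in \eqref{eq:energy}. The growth condition gives
\[
f_p\le C-\frac{2\epsilon}{1+2\gamma+3\epsilon}\big(|V(X(u))|+|V(X(v))|\big),
\]
so $\iint f_p=G(p)$ also when $G(p)=-\infty$. Finally, $f_{p^{(n)}}\to f_p$ almost everywhere if $p^{(n)}\to p$. Both semicontinuity statements now follow from Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ldp}}

The sublevel sets of $H(\cdot\,|\,r)$ are compact. By Lemma \ref{lem:usc}, so are those of $I$, and $I$ is bounded below.

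\smallskip

\emph{Upper bound.} Let $\QQ^r_N$ be the law of the decreasing rearrangement of $N$ independent samples from $r$. By Lemma \ref{lem:factor},
\[
N!\,W_N(\la)=\QQ^r_N(\la)\,e^{NG_N(\la)}.
\]
Fix a closed set $\mathcal C\subset\M(S)$ and numbers $L,\tau>0$. By Lemma \ref{lem:usc}, each $p$ in the compact set $\mathcal C\cap\{H(\cdot\,|\,r)\le L\}$ has a closed neighborhood on which $G_N\le\max(G(p),-L)+\tau$ for large $N$, and on which $H(\cdot\,|\,r)\ge H(p\,|\,r)-\tau$. Cover the compact set by the interiors of finitely many of them. The rest of $\mathcal C$ is closed, and there $H(\cdot\,|\,r)>L$ and $G_N\le C$. Apply Sanov's upper bound \cite[Thm.~6.2.10]{DZ} to each piece, and let $\tau\to0$, $L\to\infty$. This gives
\[
\limsup_{N\to\infty}\frac1N\ln\sum_{\la:\,p^\la\in\mathcal C}N!\,W_N(\la)\le-\inf_{\mathcal C}I.
\]

\emph{Lower bound.} If $p$ has finite support, choose $\la^{(N)}$ with entries in that support and $p^{\la^{(N)}}\to p$. Then $\Phi_N(\la^{(N)})\to\Phi(p)$ by bounded convergence. By Stirling's formula, $\frac1N\ln\big(N!\,W_N(\la^{(N)})\big)\to-I(p)$.

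For general $p$ with $I(p)<\infty$, let $p^{(L)}$ be obtained by moving the mass of $\{|k|>L\}$ to $0$. The entropies converge as $L\to\infty$. To treat $\Phi(p^{(L)})$, split its integrals according to the levels $(j,k)$ of $(u,v)$. Each piece converges, and it is bounded by $Cp^{(L)}_jp^{(L)}_k(1+|V(j)|+|V(k)|)$. Since $p_k^{(L)}\le p_k$ for $k\ne0$, dominated convergence gives $I(p^{(L)})\to I(p)$. This proves the matching lower bound for open sets.

\smallskip

Taking the whole space gives the limit of $Z_N$, and the LDP for $p^\la$ follows. By \eqref{eq:coupling}, the bounded Lipschitz distance between $\mu_N$ and $\mu_{p^\la}$ tends to zero uniformly in $\la$. The contraction principle and exponential equivalence \cite[Thms.~4.2.1 and 4.2.13]{DZ} give the LDP for $\mu_N$. \qed

\section{Equilibrium measures and Bethe equations}

In this section Assumption \ref{A} is in force.

\subsection{The first variation}

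Let $g(t):=\ln\frac{t-1}{t+1}$ for $|t|>1$. This function increases on each of the two half-lines. For $k\in S'$, define
\begin{equation}\label{eq:B}
B_k(p):=V(x_k-1)-V(x_k)+\gamma\int_{\R\setminus J_k}\frac{\mu_p(dy)}{x_k-y}+\gamma\int_{\R\setminus J_{k-1}}\frac{\mu_p(dy)}{x_k-1-y}.
\end{equation}
Both denominators have modulus at least one on the relevant part of the support.

\begin{lemma}\label{lem:first}
Let $I(p)<\infty$ and $k\in S'$. As a function of $F_k\in[F_{k+1},F_{k-1}]$, with the other $F_j$ fixed, $\Phi$ is $C^1$ with derivative $B_k$. Moreover,
\begin{equation}\label{eq:B2}
B_k(p)=V(x_k-1)-V(x_k)+\ln\frac{x_{k+1}-x_k+1}{x_k-x_{k-1}+1}+\lim_{L\to\infty}\sum_{|j|\le L,\ |j-k|\ge2}g(x_k-x_j).
\end{equation}
\end{lemma}
\begin{proof}
Increasing $F_k$ by $\delta$ raises the level of the points $u\in(F_k,F_k+\delta]$ from $k-1$ to $k$. Up to $O(\delta)$, it moves $X(u)$ from $x_k-1$ to $x_k$. This accounts for the two terms with $V$.

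Let $y=X(v)\in J_j$ be another point. If $j\le k-2$, the distance grows from $d=x_k-1-y$ to $d+1$. Since $\psi(s+1)-\psi(s)=1/s$, the bracket in \eqref{eq:energy} changes, up to a uniform $O(\delta)$, by
\[
\frac2{d+1}-\frac1{d+1}+\frac1d=\frac1{x_k-y}+\frac1{x_k-1-y}.
\]
If $j=k-1$, the term $1/d$ is absent, because the two points had the same level before the move. In the same way, for $j\ge k+1$ we get both terms on the right, and for $j=k$ only the second one. So the derivative is $B_k$, which is continuous in $F_k$.

For \eqref{eq:B2}, insert $\gamma\int_{J_j}\frac{\mu_p(dy)}{z-y}=\ln\frac{z-x_j}{z+1-x_{j+1}}$ into \eqref{eq:B} and sum over $|j|\le L$. The terms $\ln|x_k-x_j|$ cancel in pairs, and the boundary terms tend to zero.
\end{proof}

\begin{theorem}\label{thm:bethe}
Every minimizer $p$ of $I$ satisfies $p_k>0$ for all $k\in S$, and
\begin{equation}\label{eq:EL}
\ln(p_k/p_{k-1})=B_k(p),\qquad k\in S'.
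\end{equation}
These equations are equivalent to \eqref{eq:bethe}. In particular, all the gaps of an equilibrium measure have length exactly one.
\end{theorem}
\begin{proof}
If $p$ vanishes somewhere on $S$, there is $k\in S'$ such that exactly one of $p_{k-1},p_k$ is zero. By Lemma \ref{lem:first}, moving mass $\delta$ into the empty level changes $I$ by $\delta\ln\delta+O(\delta)$, which is negative for small $\delta$. So $p$ is positive, and \eqref{eq:EL} says that $\partial I/\partial F_k=0$. Since $\gamma p_k=x_{k+1}-x_k-1$, we have
\[
\ln\frac{x_{k+1}-x_k+1}{x_k-x_{k-1}+1}-\ln\frac{p_k}{p_{k-1}}=g(x_k-x_{k+1})+g(x_k-x_{k-1}).
\]
Together with \eqref{eq:B2}, this turns \eqref{eq:EL} into \eqref{eq:bethe}.
\end{proof}

\subsection{A criterion for uniqueness}

Let $S=\{0,\dots,M\}$ or $S=\Z_{\ge0}$. For $1-\gamma<x<\sup S$, define
\[
h(x):=V(x-1)-V(x)+\ln\big[(x+\gamma-1)(x+\gamma)\big]-\ln\big[(M-x)(M+1-x)\big],
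\]
where the last term is omitted if $S=\Z_{\ge0}$.

\begin{theorem}\label{thm:unique}
Assume that $h$ is nondecreasing, and strictly increasing if $S$ is finite. Then \eqref{eq:bethe} has exactly one solution $p^*\in\M(S)$ with positive entries, and $\mu_N\to\mu_{p^*}$ weakly, in probability.
\end{theorem}
\begin{proof}
We have $x_j=j-\gamma$ for $j\le0$ and, if $S$ is finite, $x_j=j$ for $j>M$. The corresponding factors in \eqref{eq:bethe} telescope and produce the logarithms in $h$. If $S=\Z_{\ge0}$, they also produce a factor asymptotic to $L^{-2}$, which does not depend on the solution. Hence any two solutions $x,x'$ satisfy
\[
h(x_k)-h(x_k')+\sum_{j\in S',\,j\ne k}\big[g(x_k-x_j)-g(x'_k-x'_j)\big]=0,\qquad k\in S'.
\]
If $S$ is infinite, then $x_j-x_j'\to0$ as $j\to\infty$. So if $x\ne x'$, we may assume that $x_j-x'_j$ attains a positive maximum at some $j=k$. For this $k$, the difference $h(x_k)-h(x'_k)$ and all the brackets are nonnegative. The first is positive if $S$ is finite, and the brackets with large $j$ are positive if $S$ is infinite. This is a contradiction. Existence and the LLN follow from Theorems \ref{thm:ldp} and \ref{thm:bethe}.
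\end{proof}

\begin{example}
The criterion holds for every concave $V$ when $S$ is finite. It also holds for the Charlier weight $e^{-V(x)}=\eta^x/\Gamma(x+\gamma+1)$ on $\Z_{\ge0}$, where $e^{h(x)}=\eta(x+\gamma-1)$. For the Krawtchouk weight $e^{-V(x)}=\eta^x/\big(\Gamma(x+\gamma+1)\Gamma(M+1-x)\big)$, we get $e^{h(x)}=\eta\frac{x+\gamma-1}{M-x}$.
\end{example}

\subsection{The second variation}

In this subsection $V$ is regular.

\begin{lemma}\label{lem:tails}
Every minimizer of $I$ satisfies $\ln p_k=-V(x_k)+O(\ln(2+|k|))$ for $k\in S$. In particular, it has exponential tails.
\end{lemma}
\begin{proof}
Let $k>0$; the case $k<0$ is the same. By \eqref{eq:EL}, $\ln(p_k/p_0)=\sum_{j=1}^kB_j(p)$. The terms with $V$ add up to
\[
V(x_0)-V(x_k)+\sum_{j=1}^k\big[V(x_j-1)-V(x_{j-1})\big].
\]
The $j$-th bracket is $O(jp_{j-1})$. This is summable, because $I(p)<\infty$ and $V$ grows at least linearly. The points $x_j$ are at least one unit apart. So for each $y$, the integrands in \eqref{eq:B} add up to $O(\ln(2+k))$, uniformly in $y$.
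\end{proof}

We extend vectors $\xi\in\ell^2(S')$ by zero to $\Z$. For $p$ with positive entries, define the following forms, which may take the value $+\infty$:
\[
\chi_p(\xi):=\sum_{k\in S}\frac{(\xi_k-\xi_{k+1})^2}{p_k},\qquad
\G_p(\xi):=\sum_{j<k}\frac{2(\xi_j-\xi_k)^2}{(x_j-x_k)^2-1}-\sum_kD_V(x_k)\xi_k^2.
\]
Pairs with $j,k\notin S'$ are omitted. We call $\G_p$ the \emph{Gaudin form}. For any $p$, define a symmetric operator $A_p$ on $\ell^2(S')$ by
\[
\frac1\gamma\langle A_p\xi,\xi\rangle:=\sum_kD_V(x_k)\xi_k^2+\sum_k\frac{(\xi_k-\xi_{k+1})^2}{x_{k+1}-x_k+1}-\sum_{k-j\ge2}\frac{2(\xi_j-\xi_k)^2}{(x_j-x_k)^2-1}.
\]
Since $|x_j-x_k|\ge|j-k|$, the operators $A_p$ are uniformly bounded, and $\|A_p-A_{p'}\|\to0$ as $\sup_k|F_k-F'_k|\to0$. The identity $\frac2{d^2-1}=\frac1{d-1}-\frac1{d+1}$ gives
\begin{equation}\label{eq:gaudin}
\gamma\,\G_p(\xi)=\chi_p(\xi)-\langle A_p\xi,\xi\rangle.
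\end{equation}

\begin{lemma}\label{lem:second}
Let $p,p'\in\M(S)$ have exponential tails. Put $p^t:=(1-t)p+tp'$ and $\xi:=F'-F$. Then, for $0\le t\le1$,
\[
\frac{d}{dt}\Phi(p^t)=\sum_{k\in S'}B_k(p^t)\,\xi_k,\qquad\frac{d^2}{dt^2}\Phi(p^t)=\langle A_{p^t}\xi,\xi\rangle.
\]
\end{lemma}
\begin{proof}
On the simplex of vectors supported in $[-L,L]$, the partial derivatives $B_k$ are continuous up to the boundary. So the first formula holds there, in integrated form. In general, replace each quantile function $q$ by $\max(-L,\min(q,L))$ and let $L\to\infty$. Dominated convergence applies because $|V(x)|\le C(1+x^2)$, $|B_k|\le C(1+|k|)$, and $\xi$ decays exponentially. Differentiating \eqref{eq:B2} term by term, with $dx_j/dt=-\gamma\xi_j$, gives $\frac d{dt}B_k(p^t)=(A_{p^t}\xi)_k$. This proves the second formula.
\end{proof}

\begin{definition}
A minimizer $p$ of $I$ is \textbf{nondegenerate} if $\G_p(\xi)>0$ for all nonzero $\xi\in\ell^2(S')$.
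\end{definition}

\begin{remark}\label{rem:nondeg}
For $S\ne\Z$, the telescoping used in Theorem \ref{thm:unique} gives
\[
\G_p(\xi)=\sum_{j<k\text{ in }S'}\frac{2(\xi_j-\xi_k)^2}{(x_j-x_k)^2-1}+\sum_{k\in S'}h'(x_k)\xi_k^2.
\]
So the minimizer is unique and nondegenerate if $h'>0$.
\end{remark}

\section{Fluctuations of the gaps and of the largest particle}

The position of the $k$-th gap in a configuration $\la$ is $x_k^\la:=k-\theta\cdot\#\{i:\la_i\ge k\}$.

\begin{theorem}\label{thm:clt}
Suppose that Assumption \ref{B} holds and that $I$ has a unique minimizer $p^*$, which is nondegenerate. Let $F^*_k,x_k^*$ be given by \eqref{eq:crystal}, and let $\G$ be the positive operator associated with the form $\G_{p^*}$. Then the following hold under $\PP_N$.
\begin{enumerate}
\item[(i)] The vector $\theta^{-1/2}(x_k^\la-x_k^*)_{k\in S'}$ converges in law in $\ell^2(S')$ to the centered Gaussian vector with covariance $\G^{-1}$.
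\item[(ii)] For a compactly supported Lipschitz function $f$, the variable $\sqrt N\int f\,d(\mu_N-\mu_{p^*})$ converges in law to a centered Gaussian of variance $\gamma^{-1}\langle\G^{-1}\nabla f,\nabla f\rangle$, where $(\nabla f)_k:=f(x_k^*)-f(x_k^*-1)$.
\item[(iii)] We have $\sup_{k\in\Z}\big|\PP_N(\la_1<k)-e^{-NF_k^*}\big|\to0$.
\end{enumerate}
\end{theorem}

\subsection{Preliminary lemmas}

Let $\QQ_N$ be the law of the decreasing rearrangement of $N$ independent samples from $p^*$. We will compare $\PP_N$ with $\QQ_N$.

\begin{lemma}\label{lem:error}
There are numbers $\alpha_N$ such that $e_N(\la):=N\big(\Phi_N(\la)-\Phi(p^\la)\big)-\alpha_N$ tends to zero in $\QQ_N$-probability, and $\limsup_N\E_{\QQ_N}e^{t|e_N|}<\infty$ for every $t>0$.
\end{lemma}
\begin{proof}
Split \eqref{eq:energy}, for $p=p^\la$, into the cells $\{\lceil Nu\rceil=i,\ \lceil Nv\rceil=j\}$. On a cell with $i<j$, the difference $X(u)-X(v)-(\ell_i-\ell_j)$ is symmetrically distributed in $[-\theta,\theta]$. The bracket has a bounded second derivative as a function of the distance. So the cell contributes to $N\mathcal E(p^\la)$ the amount
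\[
2\theta\psi(1+\ell_i-\ell_j)-\theta\,\frac{\one_{\la_i\ne\la_j}}{\ell_i-\ell_j}+O(\theta^3).
\]
The diagonal cells contribute $\gamma\psi(1)+O(\theta)$ in total. Expanding $\kappa_{ij}$ to the same order, we find
\[
\sum_{i<j}\kappa_{ij}-N\mathcal E(p^\la)=\frac{\gamma^2}{2N^2}\sum_{i<j}\frac{\one_{\la_i\ne\la_j}}{(\ell_i-\ell_j)^2}-\gamma\psi(1)+O(\theta).
\]
Next,
\[
\sum_iV(\ell_i)-N\!\int V\,d\mu_{p^\la}=\frac\gamma N\sum_iv_\theta(\ell_i),\qquad v_\theta(x):=\frac1{\theta^2}\int_0^\theta\big(V(x)-V(x-t)\big)dt.
\]
Here $v_\theta\to V'/2$ locally uniformly, and $|v_\theta(x)|\le C(1+|x|)$. Finally, the Lipschitz condition gives
\[
\Big|\sum_i(V_N-V)(\ell_i)-N\!\int(V_N-V)\,d\mu_{p^*}\Big|\le C\int_0^1\big|\ell_{\lceil Nu\rceil}-X^*(u)\big|\,du,
\]
where $X^*$ is the quantile function of $\mu_{p^*}$.

Thus, for suitable $\alpha_N$, we have $|e_N|\le C\big(1+\frac1N\sum_i|\la_i|\big)$, and $e_N\to0$ whenever $\sum_k(1+|k|)|p_k^\la-p_k^*|\to0$. The last sum tends to zero in $\QQ_N$-probability by the classical LLN. The exponential moments are bounded by Lemma \ref{lem:tails}.
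\end{proof}

Let $F^\la$ be the vector $F$ associated with $p^\la$, and set $\Xi_N:=\sqrt N(F^\la-F^*)\in\ell^2(S')$. Under $\QQ_N$, this is the normalized sum of $N$ independent copies of the centered vector
\[
\Upsilon:=(\one_{\nu\ge k}-F_k^*)_{k\in S'},\qquad\nu\sim p^*,
\]
which satisfies $\|\Upsilon\|^2\le C(1+|\nu|)$. By the Central Limit Theorem in Hilbert space, $\Xi_N$ converges in law to a Gaussian vector $\Xi$ with trace class covariance $\CC$. The vector $\Xi$ is a Brownian bridge sampled at the times $F_k^*$, so its squared Cameron--Martin norm is $\chi_{p^*}$. In other words, $\CC^{1/2}$ is injective and $\chi_{p^*}(\CC^{1/2}\zeta)=\|\zeta\|^2$.

The next lemma is proved in the appendix.

\begin{lemma}\label{lem:ui}
Let $A'$ be a bounded symmetric operator such that the spectrum of $\CC^{1/2}A'\CC^{1/2}$ lies in $(-\infty,1)$. Then, for all small $\delta>0$,
\[
\sup_N\E_{\QQ_N}\Big[e^{\frac12\langle A'\Xi_N,\Xi_N\rangle}\,\one_{\|\Xi_N\|\le\delta\sqrt N}\Big]<\infty.
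\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:clt}}

By \eqref{eq:EL} and summation by parts,
\[
\sum_{k\in S'}B_k(p^*)(F_k^\la-F_k^*)=\sum_{k\in S}(p_k^\la-p_k^*)\ln p_k^*.
\]
Hence Lemmas \ref{lem:factor} and \ref{lem:second} give
\[
\PP_N(\la)\propto\QQ_N(\la)\,e^{R_N+e_N},\qquad R_N:=\int_0^1(1-t)\langle A_{p^t}\Xi_N,\Xi_N\rangle\,dt,
\]
where $p^t=(1-t)p^*+tp^\la$. Put $A:=A_{p^*}$. By \eqref{eq:gaudin} and nondegeneracy, all eigenvalues of the compact operator $\CC^{1/2}A\CC^{1/2}$ are smaller than one. Choose $s>1$ and $\tau>0$ such that $A':=s(A+\tau)$ satisfies the hypothesis of Lemma \ref{lem:ui}. Then choose $\delta$ so small that the lemma applies and that $R_N\le\frac12\langle(A+\tau)\Xi_N,\Xi_N\rangle$ on the event $E_N:=\{\|\Xi_N\|\le\delta\sqrt N\}$.

By Lemmas \ref{lem:error} and \ref{lem:ui} and H\"older's inequality, the variables
\[
\Delta_N:=\one_{E_N}e^{R_N+e_N}
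\]
are bounded in $L^{s'}(\QQ_N)$ for $1<s'<s$, and hence uniformly integrable. By the continuity of $p\mapsto A_p$, the pair $(\Xi_N,\Delta_N)$ converges in law under $\QQ_N$ to $\big(\Xi,e^{\frac12\langle A\Xi,\Xi\rangle}\big)$.

\smallskip

We claim that $\PP_N(E_N)\to1$. Lemma \ref{lem:factor} and the linear growth of $V$ give $N\Phi_N\le CN-\epsilon'\sum_i|\la_i|$ for some $\epsilon'>0$, while $N!\,Z_N\ge e^{-CN}$. Hence $\PP_N\big(\sum_i|\la_i|>LN\big)\to0$ for large $L$. Moreover,
\[
\|F^\la-F^*\|^2\le\sup_k|F^\la_k-F_k^*|\cdot\sum_k|k|\,(p_k^\la+p_k^*),
\]
and the supremum tends to zero in probability by Theorem \ref{thm:ldp}. The claim follows. Thus $\PP_N$ is asymptotic, in total variation, to the measure with density $\Delta_N/\E_{\QQ_N}\Delta_N$ with respect to $\QQ_N$.

\smallskip

Consequently, under $\PP_N$ the vector $\Xi_N$ converges to the law of $\Xi$ reweighted by $e^{\frac12\langle A\Xi,\Xi\rangle}$. This law is Gaussian, with squared Cameron--Martin norm $\chi_{p^*}-\langle A\cdot,\cdot\rangle=\gamma\G_{p^*}$. Since $\theta^{-1/2}(x^\la-x^*)=-\sqrt\gamma\,\Xi_N$, we obtain (i). Part (ii) follows from (i), from \eqref{eq:coupling}, and from
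\[
\gamma\int f\,d\mu_p=\int_\R f(x)\,dx-\sum_{k\in\Z}\int_{x_k-1}^{x_k}f(x)\,dx.
\]

For (iii), it suffices to consider sequences $k_N$ with $NF^*_{k_N}\to t\in[0,\infty]$. Then $\QQ_N(\la_1<k_N)\to e^{-t}$. If $t=\infty$, uniform integrability gives $\PP_N(\la_1<k_N)\to0$. Let $t<\infty$. A sample conditioned on $\{\la_1<k_N\}$ is obtained from an unconditioned one by redrawing the values that are at least $k_N$. With high probability, boundedly many values are redrawn, and all values are $O(\ln N)$. So $\Xi_N$ changes by $o(1)$ in probability. The conditioning event has probability bounded below, so the convergence $e_N\to0$ and uniform integrability persist. Therefore the conditional and unconditional expectations of $\Delta_N$ have the same limit, and $\PP_N(\la_1<k_N)\to e^{-t}$. \qed

\section{The quadratic potential and pure alpha Jack measures}

\subsection{A phase transition}

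Let $S=\Z$ and $\theta=\gamma/N$. For $K>0$, let
\[
V_N(x)=K(x-b-\theta/2)^2,\qquad V(x)=K(x-b)^2,\qquad b:=(1-\gamma)/2.
\]
Assumption \ref{B} holds. The map $\la_i\mapsto1-\la_{N+1-i}$ reflects the particles about $b+\theta/2$, so it preserves $\PP_N$. It sends $F_1^\la$ to $1-F_1^\la$.

\begin{theorem}\label{thm:gauss}
For each $\gamma>0$ there exist $0<K_0\le K_1<\infty$ with the following properties.
\begin{enumerate}
\item[(i)] If $K<K_0$, then $I$ has a unique minimizer, and it is nondegenerate. Hence the LLN and Theorem \ref{thm:clt} hold.
\item[(ii)] If $K>K_1$, there is $\tau>0$ such that each of the events $\{F_1^\la>\frac12+\tau\}$ and $\{F_1^\la<\frac12-\tau\}$ has probability tending to $\frac12$. No subsequence of $\mu_N$ converges in probability to a deterministic measure.
\end{enumerate}
\end{theorem}
\begin{proof}
In this proof, constants depend only on $\gamma$.

(i) Let $K\le\frac12$. The free energy of the potential $V_0(x):=(2+2\gamma)\ln(2+|x|)$ is bounded below by Theorem \ref{thm:ldp}, and $V/2-V_0\ge-C\ln(1/K)$. Hence
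\[
I(p)\ge\frac12\int V\,d\mu_p-C\ln(1/K).
\]
Since $I(\delta_0)\le C$, every minimizer satisfies $\int V\,d\mu_p\le C\ln(1/K)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:apriori}
K\sum_k|k|p_k\le C\sqrt{K\ln(1/K)}.
\end{equation}

Now let $p$ be any vector with positive entries that satisfies \eqref{eq:apriori}, and let $\xi\in\ell^2(\Z)$. Writing $\xi_k$ as a sum of increments from either end, we get $\xi_k^2\le\min(F_k,1-F_k)\chi_p(\xi)$. Therefore $\|\xi\|^2\le\chi_p(\xi)\sum_k|k|p_k$. Keep only the adjacent pairs in $\G_p$, for which $(x_{k+1}-x_k)^2-1\le\gamma(2+\gamma)p_k$. Since $D_V=2K$, we obtain
\[
\G_p(\xi)\ge\Big(\frac2{\gamma(2+\gamma)}-2K\sum_k|k|p_k\Big)\chi_p(\xi).
\]
For small $K$ the coefficient is positive, which proves nondegeneracy.

If $p\ne p'$ are minimizers, then \eqref{eq:apriori} holds on the whole segment $p^t$ between them. For $0<t<1$, the second derivative of $\sum_kp^t_k\ln p^t_k$ is $\chi_{p^t}(F'-F)$. By Lemmas \ref{lem:tails} and \ref{lem:second} and by \eqref{eq:gaudin}, $\frac{d^2}{dt^2}I(p^t)=\gamma\G_{p^t}(F'-F)>0$. This is impossible if both endpoints are minimizers.

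\smallskip

(ii) We have $X(u)-b=(q(u)-\frac12)+\gamma(\frac12-u)$ and $\int_0^1q(u)(\frac12-u)\,du=\frac12\sum_kF_k(1-F_k)$. Hence
\[
U(p):=\int(x-b)^2\mu_p(dx)=\frac{\gamma^2}{12}+\sum_kp_k\Big(k-\frac12\Big)^2+\gamma\sum_kF_k(1-F_k).
\]
If $F_1=\frac12$, then $U(p)\ge U(\delta_0)+\gamma/4$. Let $I_1$ be the free energy for $K=1$, so that $I=I_1+(K-1)U$. As soon as $(K-1)\gamma/4>I_1(\delta_0)-\min I_1$, every $p$ with $F_1=\frac12$ has $I(p)>I(\delta_0)$.

The set of minimizers is compact, so $|F_1-\frac12|\ge2\tau$ on it for some $\tau>0$. The statement about the two events follows from the LDP and the symmetry of $\PP_N$. The minimizers with $F_1>\frac12$ and those with $F_1<\frac12$ give two disjoint compact sets of measures $\mu_p$. The measure $\mu_N$ is close to each of them with probability tending to $\frac12$, which rules out a deterministic limit.
\end{proof}

We do not know whether one can take $K_0=K_1$. With two levels, the transition can be located exactly.

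\begin{example}
Take the same potential and $S=\{0,1\}$. With $y:=x_1-1+\gamma/2\in(-\frac\gamma2,\frac\gamma2)$, we have
\[
\gamma\frac{dI}{dx_1}=h(x_1)=-2Ky+2\operatorname{artanh}\frac{2y}\gamma+2\operatorname{artanh}\frac{2y}{\gamma+2}.
\]
This function of $y$ is odd, and strictly convex for $y>0$. So there is one equilibrium measure if $K\le\frac2\gamma+\frac2{\gamma+2}$, and there are exactly two otherwise, as in the Curie--Weiss model.
\end{example}

\subsection{Pure alpha Jack measures}

Fix $c\in(0,1)$ and $\eta>0$, and let $N':=\lfloor\eta/\theta\rfloor$. The \emph{pure alpha Jack measure} \cite{CD1,CD2} gives a partition $\la$ a weight proportional to $c^{|\la|}Q_\la(1^{N'};\theta)P_\la(1^N;\theta)$, where $P_\la,Q_\la$ are the Jack polynomials. This weight is symmetric in $N$ and $N'$. If $N'\ge N$, the evaluation formulas of \cite[Ch.~VI.10]{Mac} (see also \cite[Sec.~2]{GS}) show that it has the form \eqref{eq:model}, with $S=\Z_{\ge0}$ and
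\[
e^{-V_N(x)}=\frac{c^x\,\Gamma(x+N'\theta)}{\Gamma(x+(N-1)\theta+1)}.
\]
For $\eta>\gamma$, Assumption \ref{A} holds with a regular $V$, and $e^{h(x)}=c(x+\gamma-1)(x+\eta-1)$. So Theorem \ref{thm:unique} applies. If $\theta=\gamma/N$, then Theorem \ref{thm:clt} applies as well, by Remark \ref{rem:nondeg}.

\begin{theorem}\label{thm:alpha}
Let $N\theta\to\gamma$ and $\eta\ne\gamma$. The zeros of the entire function
\[
s\longmapsto\frac1{\Gamma(s)}\,{}_2F_1\Big(\gamma,\eta;s;\frac c{c-1}\Big)
\]
are real and simple. Labeled as $s_1>s_2>\cdots$, they satisfy $s_k-s_{k+1}>1$ and $0<s_k+k-1\le Ck^Cc^k$. The empirical measures of the pure alpha Jack measures converge weakly, in probability, to the measure with density
\[
\frac1\gamma\sum_{k\ge0}\one_{[1-s_k,\,-s_{k+1}]}(x),\qquad\text{where }s_0:=\gamma+1.
\]
\end{theorem}
\begin{proof}
The gap positions $x_k^\la$ do not involve $N$, and they determine $\la$. By the symmetry in $N$ and $N'$, we may therefore assume $\eta>\gamma$. Let $p$ be the minimizer, and \emph{define} $s_k:=1-x_k$. The inequalities and the density then follow from Theorem \ref{thm:bethe} and Lemma \ref{lem:tails}. It remains to identify the $s_k$ with the zeros.

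The function
\[
Y(z):=\exp\Big(\gamma\int\frac{\mu_p(dy)}{z-y}\Big)=\prod_{k\ge0}\frac{z-x_k}{z+1-x_{k+1}}
\]
is meromorphic, with simple zeros at the $x_k$ and simple poles at the $x_{k+1}-1$. For $k\ge1$, the product $Y(z-1)Y(z)$ is regular at $z=x_k$. By \eqref{eq:B} and \eqref{eq:EL}, its value there is
\[
-\frac{p_{k-1}}{p_k}\,e^{B_k(p)+V(x_k)-V(x_k-1)}=-\frac{x_k+\gamma}{c(x_k+\eta-1)}.
\]
Since also $x_0=-\gamma$, the function
\[
T(z):=\frac{z+\gamma}{Y(z)}+c(z+\eta-1)\,Y(z-1)
\]
is entire. This is the high temperature form of Nekrasov's equation from \cite{BGG}.

For large $k$, consider the boundary of the square $\max(|\Re z|,|\Im z|)\le x_k-\frac12$. On it, both $z$ and $z-1$ are at distance at least $\frac14$ from the support of $\mu_p$, so $T(z)=O(|z|)$. Hence $T$ is a polynomial of degree at most one. From $Y(z)=1+\gamma/z+o(1/z)$ as $z\to-\infty$, we get $T(z)=(1+c)z+c(\gamma+\eta-1)$.

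Let $\Pi(s):=\prod_{k\ge1}\frac{s-s_k}{s+k-1}$, which tends to $1$ as $s\to+\infty$. With $z=1-s$, we have $Y(z)=\frac{z+\gamma}z\cdot\frac{\Pi(s)}{\Pi(s-1)}$. The formula for $T$ becomes
\[
(s-1)\Pi(s-1)+\big[(1+c)(1-s)+c(\gamma+\eta-1)\big]\Pi(s)+\frac{c(s-\gamma)(s-\eta)}s\,\Pi(s+1)=0.
\]
This is the contiguous relation \cite[15.5.18]{DLMF} satisfied by $\widetilde\Pi(s):={}_2F_1(\gamma,\eta;s;\frac c{c-1})$. By Euler's integral, $\widetilde\Pi(s)\to1$ as $s\to+\infty$. The Casoratian $w(s):=\Pi(s)\widetilde\Pi(s+1)-\widetilde\Pi(s)\Pi(s+1)$ is therefore bounded for large $s$, and it satisfies
\[
w(s)=\frac{s(s-1)}{c(s-\gamma)(s-\eta)}\,w(s-1).
\]
Since $c<1$, it vanishes for large real $s$. Thus $\Pi/\widetilde\Pi$ is $1$-periodic there and tends to $1$, so $\Pi=\widetilde\Pi$. The zeros of $\Pi(s)/\Gamma(s)$ are exactly the $s_k$ with $k\ge1$, and they are simple.
\end{proof}

\begin{remark}
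In \cite{CD2}, the case $\eta\ne\gamma$ was conditional on the zeros approaching the integers faster than any power. Theorem \ref{thm:alpha} proves this with an exponential rate. Our zeros and intervals are indexed as in the Plancherel case of \cite{CD2}, which differs by a shift from the statement printed there for the alpha case. For $\eta=\gamma$, the potential is singular at $-\gamma$ and falls outside Assumption \ref{A}.
\end{remark}

\section{Appendix: proof of Lemma \ref{lem:ui}}

We use Bernstein's inequality in the form of Pinelis and Sakhanenko \cite{PS}. Let $\Upsilon_1,\dots,\Upsilon_N$ be independent centered vectors in a separable Hilbert space, with $\E\|\Upsilon_i\|^n\le\frac{n!}2\sigma^2$ for all $n\ge2$. Then
\begin{equation}\label{eq:PS}
\PP\Big(\Big\|\frac1{\sqrt N}\sum_i\Upsilon_i\Big\|\ge t\Big)\le2\exp\Big(-\frac{t^2}{2(\sigma^2+t/\sqrt N)}\Big).
\end{equation}

Choose $\tau>0$ and $\rho\in(0,1)$ such that the spectrum of $\CC^{1/2}(A'+\tau)\CC^{1/2}$ lies below $\rho$. Let $\pi_L$ be the projection onto the coordinates $|k|\le L$. The operator $\CC_L:=\pi_L\CC\pi_L$ is invertible on the range of $\pi_L$, and it converges to $\CC$ in norm. So $\CC_L^{1/2}(A'+\tau)\CC_L^{1/2}\le\rho$ for large $L$. Put
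\[
U_1:=\|\CC_L^{-1/2}\pi_L\Xi_N\|,\qquad U_2:=\|(1-\pi_L)\Xi_N\|.
\]
Then $\langle A'\Xi_N,\Xi_N\rangle\le\rho U_1^2+C_0U_2^2$, where $C_0:=\|A'\|+\|A'\|^2/\tau$ does not depend on $L$. Fix conjugate exponents $a,a'>1$ with $a\rho<1$. By H\"older's inequality, it suffices to bound the expectations of $e^{a\rho U_1^2/2}$ and $e^{a'C_0U_2^2/2}$ on the event $\|\Xi_N\|\le\delta\sqrt N$.

\smallskip

The vector $\Upsilon':=(1-\pi_L)\Upsilon$ satisfies the moment condition for \eqref{eq:PS} with $\sigma_L^2:=\E\big[\|\Upsilon'\|^2e^{\|\Upsilon'\|}\big]$. Since $\|\Upsilon\|^2\le C(1+|\nu|)$ and $\nu$ has exponential tails, $\sigma_L\to0$. Fix a large $L$ with $2a'C_0\sigma_L^2<1$, and take $\delta$ with $2a'C_0\delta<1$. On our event $U_2\le\delta\sqrt N$. For $t\le\delta\sqrt N$, the inequality \eqref{eq:PS} gives
\[
\QQ_N(U_2\ge t)\le2\exp\Big(-\frac{t^2}{2(\sigma_L^2+\delta)}\Big).
\]
Since $a'C_0(\sigma_L^2+\delta)<1$, integrating this tail bounds the second expectation.

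\smallskip

The vector $\CC_L^{-1/2}\pi_L\Upsilon$ is bounded, lies in a fixed finite-dimensional space, and has identity covariance. On our event $U_1\le C_L\delta\sqrt N$, for a constant $C_L$ depending on $L$. Fix $\rho'\in(a\rho,1)$. Apply the scalar Bernstein inequality to each direction in a sufficiently fine finite net of the unit sphere. For small $\delta$, this gives $\QQ_N(U_1\ge t)\le Ce^{-\rho't^2/2}$ for all $t\le C_L\delta\sqrt N$. Integrating this tail bounds the first expectation. \qed

\end{document}
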